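\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}

\title{Only finitely many Kazhdan--Lusztig polynomials of matroids have a given linear coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_M(t)=1+c_1t+c_2t^2+\cdots$ be the Kazhdan--Lusztig polynomial of an arbitrary matroid $M$. We prove that $\deg P_M\le c_1$, which is sharp, and that $c_k\le(3c_1)^{2k-1}$ for all $k\ge1$. Hence only finitely many such polynomials have a given linear coefficient, in contrast with Polo's theorem for symmetric groups. If $M$ is connected of rank $r$, we also prove that $c_k\le\binom{c_1}{k}$ for $k<r-c_1$. Each of these statements would follow from the real-rootedness conjecture, which is now known to be false. The proofs use an explicit spanning set for the local intersection cohomology of $M$, a system of quadrics without common zeros, and a growth estimate for $c_1$ along contractions.
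\end{abstract}

\section{Introduction}

This paper studies which consequences of real-rootedness hold for the Kazhdan--Lusztig polynomials of all matroids. We show that a single number, the excess of the number of hyperplanes over the number of points, bounds the degree and every coefficient. The bounds do not involve the rank or the size of the matroid, and they require no representability assumption.

Elias, Proudfoot, and Wakefield~\cite{EPW} attached to each loopless matroid $M$ of rank $r>0$ a polynomial
\[
P_M(t)=\sum_{0\le k<r/2}c_k(M)\,t^k,\qquad c_0(M)=1,
\]
with $P_M(t)=1$ in rank zero. Braden, Huh, Matherne, Proudfoot, and Wang~\cite{BHMPW} proved that the integers $c_k(M)$ are nonnegative and do not increase under contraction. In the classical theory, nonnegativity is the only restriction: by a theorem of Polo~\cite{Polo}, every polynomial with nonnegative integer coefficients and constant term $1$ is a Kazhdan--Lusztig polynomial of a symmetric group. Matroids were expected to be far more rigid, and Gedeon, Proudfoot, and Young~\cite{GPY} conjectured that $P_M(t)$ has only negative zeros.

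That conjecture holds for fans and wheels~\cite{LuXieYang}. Zhang proved it for thagomizer matroids and the graphs $K_{2,n}$~\cite{ZhangThag}, and then for all sparse paving matroids~\cite{ZhangSparse}. However, Cheng and Liu~\cite{ChengLiu} showed that $P_M(t)$ need not even be unimodal. Their examples are obtained by deleting points from finite projective geometries, and they are flexible enough to raise the question of whether some form of Polo's theorem holds for matroids after all.

The closest known obstruction concerns the linear coefficient. Let $n(M)$ and $b(M)$ denote the numbers of flats of rank $1$ and of corank $1$. By~\cite[Proposition~2.12]{EPW},
\begin{equation}\label{eq:c1}
c(M):=c_1(M)=b(M)-n(M).
\end{equation}
Greene~\cite{Greene} proved that $c(M)=0$ exactly when the lattice of flats is modular, and in this case $P_M(t)=1$~\cite[Proposition~2.14]{EPW}. We are not aware of an earlier result that bounds $P_M(t)$ in terms of $c(M)$ when $c(M)>0$.

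Real-rootedness would give such a bound. Suppose that $P_M(t)$ has degree $d$ and only negative zeros. Its leading coefficient is at least $1$, so Maclaurin's inequalities yield
\begin{equation}\label{eq:Maclaurin}
d\le c(M),\qquad c_k(M)\le\binom{c(M)}{k}.
\end{equation}
Our main theorem shows that the first inequality is true for every matroid, and that the second is true in a weaker polynomial form.

\begin{theorem}\label{thm:main}
Let $M$ be a loopless matroid, and let $c=c(M)$. Then
\begin{enumerate}
\item[\textup{(i)}] $\deg P_M(t)\le c$;
\item[\textup{(ii)}] $c_k(M)\le(3c)^{2k-1}$ for every $k\ge1$.
\end{enumerate}
\end{theorem}

The direct sum of $c$ copies of the graphic matroid of $K_4$ has Kazhdan--Lusztig polynomial $(1+t)^c$. Thus (i) is sharp for every $c$, and the exponent of $c$ in (ii) cannot be less than $k$. There is no bound in the opposite direction, since $c_1$ can be made arbitrarily large with all other coefficients fixed~\cite{ChengLiu}.

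For connected matroids, we obtain the second inequality in~\eqref{eq:Maclaurin} exactly, in a range of degrees.

\begin{theorem}\label{thm:binomial}
Let $M$ be a connected loopless matroid of rank $r$, and let $c=c(M)$. Then
\[
c_k(M)\le\binom ck\qquad(0\le k<r-c).
\]
In particular, if $r\ge2c$, then $P_M(t)\le(1+t)^c$ coefficientwise.
\end{theorem}

There are infinitely many simple connected matroids with any given value of $c(M)$. The two theorems show that their polynomials nevertheless form a finite set.

\begin{corollary}\label{cor:finite}
For every $c\ge0$, only finitely many Kazhdan--Lusztig polynomials of matroids have linear coefficient $c$. If $c\ge1$, none of them vanishes in the disc $|t|\le1/(12c^2)$. The Kazhdan--Lusztig polynomials with $c\le2$ are exactly
\[
1,\qquad 1+t,\qquad 1+2t,\qquad 1+2t+t^2.
\]
\end{corollary}

It is natural to compare these results with the toric $g$-polynomials of polytopes, whose coefficients are conjectured to form an M-sequence~\cite{StanleyToric,BradenRemarks}. There the analogue of Theorem~\ref{thm:main}(i) is false, because simplicial polytopes realize $1+t+\cdots+t^d$ for every $d$. We borrow from the toric setting the idea of comparing intersection cohomology with an algebra that has one generator for each boundary divisor. For polytopes, such an algebra comes from a triangulation without new vertices. We know of no such triangulation for matroids, and work instead with explicit classes in the Chow ring.

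The proofs of both theorems rest on one spanning set. The canonical decomposition of~\cite{BHMPW} gives a graded quotient $Q(M)$ of the Chow ring whose Hilbert series is $P_M(t)$. To each hyperplane we attach a class of degree one, and these classes satisfy enough linear relations to depend on only $c(M)$ parameters. We show that $Q(M)$ is spanned by their products with classes supported on certain flats, which we call essential. For Theorem~\ref{thm:binomial}, only the ground set contributes in low degrees, and the hyperplane classes satisfy a regular sequence of quadrics. For Theorem~\ref{thm:main}(ii), we count the essential flats. Section~\ref{sec:linear} treats the linear coefficient, Section~\ref{sec:spanning} constructs the spanning set, and Sections~\ref{sec:degree} and~\ref{sec:coefficients} prove the bounds.

\section{The linear coefficient}\label{sec:linear}

We first realize $c(M)$ as the dimension of a space of weights on hyperplanes. We then determine when contracting a point leaves $c(M)$ unchanged, and deduce a growth estimate for connected matroids.

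All matroids are finite and loopless, and $E$ denotes the ground set. Points, lines, planes, and hyperplanes are flats of rank $1$, rank $2$, rank $3$, and corank $1$. We write $\le$ for inclusion of flats, and identify the flats of $M/F$ and $M|F$ with the flats of $M$ above and below $F$. A matroid is \emph{modular} if its lattice of flats is modular, or equivalently if every hyperplane meets every line~\cite[Section~6.9]{Oxley}. The polynomial $P_M$ depends only on the lattice of flats and is multiplicative under direct sums~\cite[Proposition~2.7]{EPW}. Hence $c(M)$ is additive.

\subsection{Weights on hyperplanes}

Let $V(M)$ be the space of rational functions $f$ on the set of hyperplanes such that
\[
\sum_{H\not\ge p}f(H)=0\qquad\text{for every point }p.
\]
Here ``rational'' means that $f$ takes values in $\Q$. Let $X_H\in V(M)^*$ be the functional $f\mapsto f(H)$. For a flat $F$, extension by zero identifies $V(M/F)$ with the subspace of $V(M)$ supported on hyperplanes containing $F$.

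Let $\mu$ be the M\"obius function of the lattice of flats. For a hyperplane $H$ and a flat $F$, put
\[
a_{H,F}=-\frac{\mu(F,H)}{\mu(F,E)}\quad\text{if }F\le H,\qquad a_{H,F}=0\quad\text{otherwise}.
\]
The signs of $\mu$ alternate strictly, so $a_{H,F}>0$ whenever $F\le H$. Also $a_{H,H}=1$. Weisner's theorem, applied to the interval $[F,E]$, gives
\begin{equation}\label{eq:Weisner}
\sum_{H\not\ge p}a_{H,F}=
\begin{cases}1&\text{if }p\not\le F,\\0&\text{if }p\le F\end{cases}
\end{equation}
for every point $p$; see~\cite[Sections~3.9 and~3.10]{StanleyEC}. Given rational numbers $u_p$ indexed by the points, write $u(F)=\sum_{p\not\le F}u_p$.

\begin{lemma}\label{lem:weights}
The space $V(M)$ has dimension $c(M)$. If $X_H=0$, then there are numbers $u_p$ such that $u(F)=a_{H,F}$ for every flat $F$, and $H$ meets every line.
\end{lemma}

\begin{proof}
For any numbers $u_p$, identity~\eqref{eq:Weisner} gives
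\begin{equation}\label{eq:extend}
u(F)=\sum_{H'}a_{H',F}\,u(H'),
\end{equation}
where $H'$ ranges over the hyperplanes. If $u$ vanishes on all hyperplanes, it therefore vanishes on all flats, and $u_p=u(\varnothing)-u(p)=0$. So the $n(M)$ equations defining $V(M)$ are independent, and the dimension follows from~\eqref{eq:c1}.

If $X_H=0$, then the equation $f(H)=0$ is a linear combination of the defining equations. This means that for some $u$ we have $u(H)=1$ and $u(H')=0$ for all other hyperplanes $H'$. By~\eqref{eq:extend}, $u(F)=a_{H,F}$ for all $F$.

Suppose that a line $\ell$ is disjoint from $H$, and put $\lambda=u(\varnothing)>0$. For each point $p\le\ell$ we have $u(p)=0$, so $u_p=\lambda$. Since $u(\ell)=0$, these numbers also sum to $\lambda$. This is impossible, as $\ell$ has at least two points.
\end{proof}

In particular, $c(M/F)\ge c(M/G)$ whenever $F\le G$.

\subsection{Contracting a point}

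If $b_p(M)$ denotes the number of hyperplanes avoiding a point $p$, then~\eqref{eq:c1} gives
\begin{equation}\label{eq:drop}
c(M)-c(M/p)=b_p(M)-\bigl(n(M)-n(M/p)\bigr).
\end{equation}

\begin{lemma}\label{lem:strict}
If $c(M)=c(M/p)$, then the connected component of $M$ containing $p$ is modular. Consequently, $P_M=P_{M/p}$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by multiplicativity. For the first, we may assume that $M$ is simple and connected of rank $r\ge3$. Since $V(M)=V(M/p)$, Lemma~\ref{lem:weights} shows that every hyperplane avoiding $p$ meets every line.

By connectivity, each point $p'\ne p$ lies in a cocircuit with $p$. The complementary hyperplane meets the line $p\vee p'$ in a third point. Hence every line through $p$ has at least three points.

Let $\Pi$ be a plane through $p$. A line of $\Pi$ avoiding $p$ is the intersection of $\Pi$ with a hyperplane avoiding $p$, so it meets every line of $\Pi$. Thus any two lines of $\Pi$ meet, and $\Pi$ is a projective plane or a near-pencil. In a near-pencil, every point lies on a two-point line. Hence $\Pi$ is a projective plane. It follows that all lines of $M$ have the same number $q+1\ge3$ of points, and that $n(M)=1+q\,n(M/p)$.

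Fix $r-1$ lines through $p$ that span $M$. A hyperplane avoiding $p$ meets each of them in one point other than $p$. Conversely, any choice of such points spans a hyperplane avoiding $p$. So $b_p(M)=q^{r-1}$, and~\eqref{eq:drop} becomes $q^{r-1}=1+(q-1)n(M/p)$. Therefore
\[
n(M)=1+q+\cdots+q^{r-1}.
\]

If a point $x$ lies outside a flat $F$, then the lines joining $x$ to $F$ contain $1+q|F|$ points. By induction on the rank, every hyperplane $H$ has at least $1+q+\cdots+q^{r-2}$ points. For $x\notin H$, the lines joining $x$ to $H$ must then cover $E$, so every line through $x$ meets $H$. Hence $M$ is modular.
\end{proof}

\subsection{Growth in connected matroids}

The next estimate says that, in a connected matroid with small linear coefficient, only flats of small rank have a nonmodular contraction.

\begin{proposition}\label{prop:growth}
Let $M$ be connected, and let $F$ be a flat with $c(M/F)>0$. Then
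\[
c(M)\ge\rk F+c(M/F).
\]
\end{proposition}

\begin{proof}
We first recall why a connected matroid $N$ of rank $s\ge1$ has at least $s$ hyperplanes avoiding a given element $p$. This is clear for $s=1$. For $s\ge2$, choose an element $e\ne p$. By Tutte's theorem~\cite[Theorem~4.3.1]{Oxley}, one of $N\setminus e$ and $N/e$ is connected, and we use induction on the number of elements. In the first case, the hyperplanes of $N\setminus e$ avoiding $p$ have distinct closures in $N$, all avoiding $p$. In the second case, at least $s-1$ hyperplanes of $N$ contain $e$ and avoid $p$, and by connectivity a further hyperplane avoids both.

Now let $M$ be simple of rank $r$, and use induction on $\rk F$. The case $F=\varnothing$ is trivial. Otherwise, choose a point $p\le F$. Since $c(M)\ge c(M/F)>0$, Lemma~\ref{lem:strict} gives $c(M)\ge c(M/p)+1$. If $M/p$ is connected, the induction hypothesis finishes the proof.

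Suppose that $M/p$ is disconnected. Then $M$ is the parallel connection at $p$ of connected matroids $M_1$ and $M_2$, of ranks $r_1,r_2\ge2$ with $r_1+r_2=r+1$~\cite[Section~7.1]{Oxley}. Put
\[
b_i=b_p(M_i),\qquad d_i=n(M_i)-n(M_i/p).
\]
We have $b_i\ge r_i$ by the first paragraph, and $b_i\ge d_i$ by~\eqref{eq:drop}. The union of a hyperplane of $M_1$ and a hyperplane of $M_2$, both avoiding $p$, is a hyperplane of $M$ avoiding $p$. Moreover, $n(M)-n(M/p)=d_1+d_2-1$. Hence
\[
c(M)-c(M/p)\ge b_1b_2-d_1-d_2+1\ge(b_1-1)(b_2-1)\ge(r_1-1)(r_2-1)\ge r-2.
\]
Since $M/F$ is not modular, it has rank at least $3$, so $r-2\ge\rk F$. Together with $c(M/p)\ge c(M/F)$, this proves the proposition.
\end{proof}

\section{A spanning set for local intersection cohomology}\label{sec:spanning}

We recall the canonical decomposition of the Chow ring and filter it by flats. We then introduce the hyperplane classes and show that they account for every step of the filtration at which the linear coefficient does not change. Throughout this section, $M$ has rank $r\ge1$.

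\subsection{The canonical decomposition}

The Chow ring $A(M)$ is the graded $\Q$-algebra generated by classes $x_F$ of degree one, indexed by the nonempty proper flats. The relations say that $x_Fx_G=0$ for incomparable $F$ and $G$, and that the classes
\[
\alpha=\sum_{F\ge p}x_F,\qquad\beta=\sum_{F\not\ge p}x_F
\]
do not depend on the point $p$. The ring has a degree map on $A^{r-1}(M)$, and the resulting pairing is nondegenerate~\cite{AHK}.

For a nonempty proper flat $F$, we use the pullback and pushforward maps of~\cite[Section~2]{SemiSmall},
\[
\varphi^F:A(M)\longrightarrow A(M/F)\otimes A(M|F),\qquad
\psi^F:A(M/F)\otimes A(M|F)\longrightarrow A(M).
\]
The map $\varphi^F$ is a surjective ring homomorphism. It sends $x_G$ to $x_G\otimes1$ if $G>F$, to $1\otimes x_G$ if $G<F$, and to $0$ if $G$ and $F$ are incomparable. Moreover,
\begin{equation}\label{eq:pull}
\varphi^F(x_F)=-\beta\otimes1-1\otimes\alpha,\qquad\varphi^F(\beta)=1\otimes\beta.
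\end{equation}
The map $\psi^F$ is injective, raises degrees by one, and commutes with the degree maps. If $g$ is a polynomial in the $x_G$ with $G>F$, and $h$ is a polynomial in the $x_G$ with $G<F$, then
\begin{equation}\label{eq:push}
\psi^F(g\otimes h)=x_Fgh.
\end{equation}
Finally, $y\,\psi^F(w)=\psi^F(\varphi^F(y)w)$ for all $y$ and $w$.

Following~\cite[Definition~3.1]{BHMPW}, define graded subspaces of $A(M)$, by induction on the rank, as follows:
\begin{gather*}
K_F(M)=\psi^F\bigl(J(M/F)\otimes A(M|F)\bigr),\qquad K(M)=\sum_FK_F(M),\qquad I(M)=K(M)^\perp,\\
J^k(M)=\begin{cases}I^k(M)&\text{if }k\le(r-2)/2,\\ \beta^{2k-r+2}I^{r-k-2}(M)&\text{if }k\ge(r-2)/2.\end{cases}
\end{gather*}
Here $F$ ranges over the nonempty proper flats. In~\cite{BHMPW}, the spaces $A$, $I$, $J$, and $K_F$ are written $\underline{\mathrm{CH}}$, $\underline{\mathrm{IH}}$, $\underline{\mathrm J}$, and $\underline{\mathrm K}_F$. By~\eqref{eq:pull}, both $K(M)$ and $I(M)$ are stable under multiplication by $\beta$. Put
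\[
Q(M)=A(M)\big/\bigl(\beta A(M)+K(M)\bigr).
\]

\begin{theorem}[Braden--Huh--Matherne--Proudfoot--Wang]\label{thm:BHMPW}
For every matroid $M$ of rank $r\ge1$, the following hold.
\begin{enumerate}
\item[\textup{(i)}] $A(M)=I(M)\oplus\bigoplus_FK_F(M)$.
\item[\textup{(ii)}] Multiplication by $\beta^{r-1-2k}$ is an isomorphism $I^k(M)\to I^{r-1-k}(M)$ for $k<r/2$.
\item[\textup{(iii)}] The space $Q(M)\cong I(M)/\beta I(M)$ has Hilbert series $P_M(t)$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are the statements $\underline{\mathsf{CD}}(M)$ and $\underline{\mathsf{HL}}(M)$ of~\cite[Section~3]{BHMPW}. Part (iii) can be recovered from them. If $h_M$ and $q_M$ are the Hilbert series of $A(M)$ and $Q(M)$, then (i) and (ii) give $\deg q_M<r/2$ and
\[
(1-t)h_M(t)=q_M(t)-t^rq_M(t^{-1})+\sum_{\varnothing<F<E}h_{M|F}(t)\bigl(tq_{M/F}(t)-t^{\crk F}q_{M/F}(t^{-1})\bigr).
\]
This determines $q_M$ recursively. The polynomials $P_M$ satisfy the same identity, which is the numerical canonical decomposition of Ferroni, Matherne, and Vecchi~\cite{FMV}.

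Let $S(M)$ be the kernel of multiplication by $\beta$ on $I(M)$. The Lefschetz decomposition gives
\begin{equation}\label{eq:socle}
A(M)=S(M)\oplus J(M)\oplus K(M),\qquad\dim S^{r-1-i}(M)=c_i(M).
\end{equation}
Indeed, $S(M)$ is spanned by the last elements of the Lefschetz strings of $I(M)$, and $J(M)$ by all their other elements.

\begin{lemma}\label{lem:point}
Let $r\ge2$, and let $p$ be a point with $c(M)=c(M/p)$. Then $z\mapsto\psi^p(z\otimes1)$ is an isomorphism $S(M/p)\to S(M)$.
\end{lemma}

\begin{proof}
Identify $A(M|p)$ with $\Q$, and let $z\in S(M/p)$. By~\eqref{eq:pull}, $\beta\psi^p(z)=0$. To prove that $\psi^p(z)$ is orthogonal to $K_F(M)$, it suffices to show that $z$ is orthogonal to $\varphi^p(K_F(M))$. There are three cases.

If $F\not\ge p$, this image is zero. If $F=p$, it lies in $\beta A(M/p)$, and $\beta z=0$. If $F>p$, then~\eqref{eq:pull} and~\eqref{eq:push} show that it lies in $K_F(M/p)$, which is orthogonal to $z\in I(M/p)$.

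Hence $\psi^p$ embeds $S(M/p)$ in $S(M)$. The two spaces have the same dimension by~\eqref{eq:socle} and Lemma~\ref{lem:strict}.
\end{proof}

\subsection{The filtration by flats}

For a nonempty flat $G$, let $\fa_G$ be the ideal generated by the $x_F$ with $\varnothing<F<G$. Put
\[
S_G=\psi^G\bigl(S(M/G)\otimes1\bigr)\quad(G\ne E),\qquad S_E=\Q\cdot1.
\]
By~\eqref{eq:socle},
\begin{equation}\label{eq:SGdegree}
\dim\bigl(S_G\cap A^{\crk G-i}(M)\bigr)=c_i(M/G).
\end{equation}
We say that a graded subspace $W\subseteq A(M)$ \emph{represents} $G$ if $W+\fa_G=S_G+\fa_G$. A set of nonempty proper flats is \emph{closed} if, with each flat, it contains all smaller nonempty flats.

\begin{lemma}\label{lem:filtration}
Let $\Sigma$ be a closed set, and suppose that $W_G$ represents $G$ for each $G\in\Sigma$. Then
\[
\sum_{G\in\Sigma}x_GA(M)\subseteq K(M)+\sum_{G\in\Sigma}W_G.
\]
\end{lemma}

\begin{proof}
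By induction on $\rk G$, it suffices to show that $x_GA(M)\subseteq K(M)+S_G+\fa_G$. The ideal $x_GA(M)$ is the image of $\psi^G$. If $w\in A(M|G)$ has positive degree, then $\psi^G(y\otimes w)\in\fa_G$. So we need only consider $\psi^G(y\otimes1)$.

Decompose $y\in A(M/G)$ by~\eqref{eq:socle}. The summand in $S(M/G)$ is sent to $S_G$, and the summand in $J(M/G)$ to $K_G(M)$. By~\eqref{eq:push}, a summand in $K_F(M/G)$ is sent to $K_F(M)$.
\end{proof}

\subsection{Hyperplane classes}

For a hyperplane $H$, define
\[
\xi_H=\sum_{\varnothing<F\le H}a_{H,F}\,x_F\in A^1(M).
\]
We write $\xi_H^{M/G}$ for the corresponding class of $M/G$. Identity~\eqref{eq:Weisner} gives $\sum_{H\not\ge p}\xi_H=\beta$ for every point $p$. Therefore $X_H\mapsto\xi_H$ defines a ring homomorphism
\begin{equation}\label{eq:Sym}
\operatorname{Sym}V(M)^*\longrightarrow A(M)/\beta A(M),
\end{equation}
whose source is a polynomial ring in $c(M)$ variables.

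If $X_H=0$ and $u$ is as in Lemma~\ref{lem:weights}, then $\xi_H=\sum_pu_p\sum_{F\not\ge p}x_F$. Hence
\begin{equation}\label{eq:Cartier}
X_H=0\quad\Longrightarrow\quad\xi_H=a_{H,\varnothing}\,\beta.
\end{equation}

\begin{lemma}\label{lem:step}
Let $G'$ cover a nonempty flat $G$, and suppose that $c(M/G)=c(M/G')$. Let $H$ be a hyperplane with $H\cap G'=G$. If $W$ represents $G'$, then $\xi_HW$ represents $G$.
\end{lemma}

\begin{proof}
It suffices to prove that
\[
\xi_H\fa_{G'}\subseteq\fa_G\qquad\text{and}\qquad\xi_HS_{G'}+\fa_G=S_G+\fa_G.
\]

For the inclusion, consider $x_F\xi_H$ with $\varnothing<F<G'$. If $F<G$, this class lies in $\fa_G$. If $F\not\le G$, then $F\not\le H$, so a nonzero term $x_Fx_{F'}$ of the product has $F'<F$. Then $F'\le G'\cap H=G$, and $F'\ne G$ because $G'$ covers $G$. The term therefore lies in $\fa_G$. If $F=G$, then~\eqref{eq:pull} gives
\[
x_G\xi_H\equiv\psi^G\bigl((\xi_H^{M/G}-a_{H,G}\,\beta)\otimes1\bigr)\pmod{\fa_G}.
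\]
Since $V(M/G)=V(M/G')$ and $H\not\ge G'$, the functional $X_H$ vanishes on $V(M/G)$. The right-hand side is thus zero by~\eqref{eq:Cartier}, applied to $M/G$.

We turn to the equality. If $G'=E$, then $G=H$, and it follows from $\xi_H\equiv x_H\pmod{\fa_H}$. Otherwise, let $z\in S(M/G')$. A flat contained in $H$ and comparable with $G'$ lies in $G$. Hence
\[
\xi_H\,\psi^{G'}(z\otimes1)\equiv a_{H,G}\,x_G\,\psi^{G'}(z\otimes1)
=a_{H,G}\,\psi^G\bigl(\psi^{G'}_{M/G}(z\otimes1)\otimes1\bigr)\pmod{\fa_G},
\]
where $\psi^{G'}_{M/G}$ is the pushforward for the point $G'$ of $M/G$. Now use $a_{H,G}>0$ and Lemma~\ref{lem:point}.
\end{proof}

Call a flat $F$ \emph{essential} if $c(M/F)>c(M/F')$ for every flat $F'>F$. The flat $E$ is essential, and it is the only essential flat with a modular contraction. A sequence $(H_1,\ldots,H_u)$ of hyperplanes is \emph{$F$-admissible} if
\[
\rk(F\cap H_1\cap\cdots\cap H_j)=\rk F-j\qquad(1\le j\le u).
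\]
The empty sequence is allowed.

\begin{proposition}\label{prop:spanning}
Every nonempty flat $G$ is represented by a subspace
\begin{equation}\label{eq:generator}
S_F\,\xi_{H_1}\cdots\xi_{H_u},
\end{equation}
where $F\ge G$ is essential, $u=\rk F-\rk G$, and $(H_1,\ldots,H_u)$ is $F$-admissible. If $M/G$ is modular, then $F=E$. Consequently, $Q(M)$ is spanned by the images of the subspaces~\eqref{eq:generator} with $F$ essential, $(H_1,\ldots,H_u)$ $F$-admissible, and $0\le u<\rk F$.
\end{proposition}

\begin{proof}
If $G$ is not essential, some flat $G'$ covering $G$ has $c(M/G')=c(M/G)$. Repeating this step, we reach an essential flat $F$ along a saturated chain on which $c(M/\,\cdot\,)$ is constant. Starting from $S_F$, descend the chain and apply Lemma~\ref{lem:step} at each step. This proves the first two assertions. The last follows from Lemma~\ref{lem:filtration}, with $\Sigma$ the set of all nonempty proper flats, because $A^0(M)=S_E$.
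\end{proof}

\section{The degree bound}\label{sec:degree}

We show that, away from flats with nonmodular contraction, the hyperplane classes satisfy quadratic relations that define an Artinian ring. Proposition~\ref{prop:growth} then shows that the excluded flats contribute only in high degrees.

\subsection{Quadratic relations}

Let $\Sigma$ be the closed set of nonempty flats $G$ with $c(M/G)>0$, and let $\fs$ be the ideal generated by the $x_G$ with $G\in\Sigma$. Consider the following quadrics on $V(M)$:
\begin{align}
&X_HX_{H'}&&\text{if }\crk(H\cap H')\ge3,\label{eq:R1}\\
&(X_H-X_{H'})X_{H''}&&\text{if }H,H',H''\text{ are distinct and contain a flat of corank }2.\label{eq:R2}
\end{align}

\begin{lemma}\label{lem:relations}
Substituting $\xi_H$ for each $X_H$ in~\eqref{eq:R1} or~\eqref{eq:R2} gives an element of $\fs$.
\end{lemma}

\begin{proof}
In the case~\eqref{eq:R1}, the contraction by $H\cap H'$ has rank at least $3$ and has two disjoint hyperplanes, so it is not modular. Every nonzero term of $\xi_H\xi_{H'}$ is divisible by some $x_G$ with $G\le H\cap H'$, and such a flat $G$ belongs to $\Sigma$.

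In the case~\eqref{eq:R2}, let $G_0$ be the common flat of corank $2$. We claim that
\begin{equation}\label{eq:equalweights}
a_{H,F}=a_{H',F}\qquad\text{if }F\le H''\text{ and }M/F\text{ is modular}.
\end{equation}
If $F\not\le G_0$, both sides vanish. If $F\le G_0$, choose a point $p\le H''$ outside $G_0$. Then $F\vee p$ is a common complement of $H$ and $H'$ in the modular lattice $[F,E]$. So the intervals $[F,H]$ and $[F,H']$ are both isomorphic to $[F\vee p,E]$, and the claim follows.

It suffices to show that $x_G(\xi_H-\xi_{H'})\in\fs$ for each nonempty flat $G\le H''$ with $G\notin\Sigma$. Expand this class as $\sum_F(a_{H,F}-a_{H',F})x_Gx_F$. By~\eqref{eq:equalweights}, each term with $F\le G$ is zero or has $F\in\Sigma$. If $G\not\le G_0$, there are no other nonzero terms. If $G\le G_0$, the terms with $F>G$ sum to
\[
\psi^G\bigl((\xi_H^{M/G}-\xi_{H'}^{M/G})\otimes1\bigr).
\]
Since $V(M/G)=0$, this is $(a_{H,G}-a_{H',G})\,\psi^G(\beta\otimes1)$ by~\eqref{eq:Cartier}. It vanishes by~\eqref{eq:equalweights}.
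\end{proof}

Let $B(M)$ be the quotient of $\operatorname{Sym}V(M)^*$ by the quadrics~\eqref{eq:R1} and~\eqref{eq:R2}.

\begin{lemma}\label{lem:Artinian}
For every $k\ge0$, one has $\dim B^k(M)\le\binom{c(M)}k$.
\end{lemma}

\begin{proof}
We show that the quadrics have no common zero $f\ne0$ in $V(M)\otimes\mathbb C$. Suppose that $f$ is a common zero with $f(H_0)\ne0$, and choose a point $p\not\le H_0$. Let $H\ne H_0$ be a hyperplane with $p\not\le H$ and $f(H)\ne0$. By~\eqref{eq:R1}, the flat $H\cap H_0$ has corank $2$. Thus $H_1=(H\cap H_0)\vee p$ is a third hyperplane containing it, and~\eqref{eq:R2} gives
\[
\bigl(f(H_1)-f(H_0)\bigr)f(H)=0,\qquad\bigl(f(H_1)-f(H)\bigr)f(H_0)=0.
\]
Hence $f(H)=f(H_0)$. It follows that $\sum_{H\not\ge p}f(H)$ is a positive integer multiple of $f(H_0)$, which contradicts the definition of $V(M)$.

The ideal generated by the quadrics therefore has height $c(M)$. Since $\Q$ is infinite, their span contains a regular sequence of length $c(M)$. The quotient by this sequence has Hilbert series $(1+t)^{c(M)}$, and it surjects onto $B(M)$.
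\end{proof}

\subsection{Proofs of the degree bound and the binomial bound}

\begin{proof}[Proof of Theorems~\ref{thm:main}\textup{(i)} and~\ref{thm:binomial}]
We prove both statements together by induction on the rank $r$. Both $\deg P_M$ and $c(M)$ are additive under direct sums, so we may assume that $M$ is connected and $r\ge1$. Put $c=c(M)$.

\medskip
\noindent\emph{Step 1: The flats in $\Sigma$ contribute only in degrees at least $r-c$.}
Let $G\in\Sigma$. By induction, $\deg P_{M/G}\le c(M/G)$. By~\eqref{eq:SGdegree} and Proposition~\ref{prop:growth}, every nonzero homogeneous element of $S_G$ has degree at least
\[
\crk G-c(M/G)=r-\bigl(\rk G+c(M/G)\bigr)\ge r-c.
\]
Lemma~\ref{lem:filtration} gives $\fs\subseteq K(M)+\sum_{G\in\Sigma}S_G$. So the image of $\fs$ in $Q^k(M)$ is zero for $k<r-c$.

\medskip
\noindent\emph{Step 2: The binomial bound.}
Represent each $G\in\Sigma$ by $S_G\subseteq\fs$. By Proposition~\ref{prop:spanning}, every other nonempty proper flat is represented by the span of a monomial in the $\xi_H$. Lemma~\ref{lem:filtration} then shows that such monomials span
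\[
A(M)\big/\bigl(\beta A(M)+K(M)+\fs\bigr).
\]
By~\eqref{eq:Sym} and Lemma~\ref{lem:relations}, the ring $B(M)$ maps to $A(M)/(\beta A(M)+\fs)$. Hence the displayed space is a quotient of $B(M)$ as a graded vector space. By Step~1, it agrees with $Q(M)$ in degrees $k<r-c$. For these $k$, Lemma~\ref{lem:Artinian} gives $c_k(M)\le\binom ck$.

\medskip
\noindent\emph{Step 3: The degree.}
Suppose that $c<k<r/2$. Then $k<r-k<r-c$, so Step~2 gives $c_k(M)\le\binom ck=0$. Thus $\deg P_M\le c$. Finally, if $r\ge2c$, then every $k<r/2$ satisfies $k<r-c$, and so $P_M(t)\le(1+t)^c$ coefficientwise.
\end{proof}

\section{The coefficient bound}\label{sec:coefficients}

We now bound the size of the spanning set in Proposition~\ref{prop:spanning}. The main point is that an essential flat can be located by a sequence of choices, each among at most $c(M)$ hyperplanes. Throughout this section, $c=c(M)\ge1$; when $c=0$, we have $P_M=1$ and there is nothing to prove.

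\subsection{Counting essential flats}

\begin{lemma}\label{lem:count}
Let $F$ be any flat, and let $\gamma\ge\crk F$. Then $F$ contains at most $c^{\gamma-\crk F}$ essential flats of corank $\gamma$.
\end{lemma}

\begin{proof}
We use induction on $\gamma-\crk F$, the case $\gamma=\crk F$ being clear. The subspace $V(M/F)$ of $V(M)$ is cut out by the functionals $X_H$ with $H\not\ge F$. Choose at most $c$ of these hyperplanes that already cut it out.

If $G<F$ is essential, then $V(M/G)$ strictly contains $V(M/F)$. So $X_H$ is nonzero on $V(M/G)$ for one of the chosen hyperplanes $H$, which forces $G\le H$. Thus $G$ lies in one of at most $c$ flats $F\cap H$, each of corank greater than $\crk F$. Apply the induction hypothesis to those of corank at most $\gamma$.
\end{proof}

We need the same count with each flat weighted by the size of its Kazhdan--Lusztig polynomial. Put
\[
w_\gamma=\sum_{\substack{G\text{ essential}\\ \crk G=\gamma}}P_{M/G}(1).
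\]
Then $w_0=1$. Also $w_1=w_2=0$, because matroids of rank at most $2$ are modular.

\begin{lemma}\label{lem:weighted}
For every $\gamma\ge1$, one has $w_\gamma\le\frac23(3c)^\gamma$.
\end{lemma}

\begin{proof}
For each flat $F$ and each $u\ge0$, consider the span in $\operatorname{Sym}^uV(M)^*$ of the products $X_{H_1}\cdots X_{H_u}$ over all $F$-admissible sequences. Choose a set $\mathcal B_u(F)$ of such sequences whose products form a basis of this span. Then $|\mathcal B_u(F)|\le c^u$.

Let $G<F$. The $F$-admissible sequences of $M/G$ are those of $M$ whose hyperplanes all contain $G$. A product involving any other hyperplane vanishes on $V(M/G)$. Hence, on $V(M/G)$, each admissible product is a linear combination of products from those sequences in $\mathcal B_u(F)$ whose hyperplanes all contain $G$. Let $m(F,u,G)$ be the number of these sequences.

The essential flats of $M/G$ are the essential flats of $M$ above $G$, and $\dim S_F=P_{M/F}(1)$. Applying Proposition~\ref{prop:spanning} and~\eqref{eq:Sym} to $M/G$, for $G\ne E$, gives
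\begin{equation}\label{eq:localcount}
P_{M/G}(1)\le\sum_{\substack{F>G\\F\text{ essential}}}P_{M/F}(1)\sum_{u=0}^{\crk G-\crk F-1}m(F,u,G).
\end{equation}

Now sum over the essential flats $G$ of corank $\gamma$. Fix $F$ of corank $\delta<\gamma$, an integer $u<\gamma-\delta$, and a sequence in $\mathcal B_u(F)$. This sequence is counted for $G$ only if $G\le F\cap H_1\cap\cdots\cap H_u$, and this flat has corank $\delta+u$. By Lemma~\ref{lem:count}, there are at most $c^{\gamma-\delta-u}$ such flats $G$. Therefore
\[
w_\gamma\le\sum_{\delta<\gamma}w_\delta\sum_{u=0}^{\gamma-\delta-1}c^u\,c^{\gamma-\delta-u}
=\sum_{\delta<\gamma}(\gamma-\delta)\,c^{\gamma-\delta}\,w_\delta.
\]
For $\gamma\ge3$, induction gives
\[
\frac{w_\gamma}{(3c)^\gamma}\le\frac{\gamma}{3^\gamma}+\frac23\sum_{j\ge1}\frac j{3^j}\le\frac19+\frac12<\frac23.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

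\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
The case $k=1$ is clear, so let $k\ge2$. By Proposition~\ref{prop:spanning} and~\eqref{eq:Sym}, the space $Q^k(M)$ is spanned by products of a homogeneous basis element of some $S_F$, with $F$ essential, and a polynomial in $c$ variables.

Let $\gamma=\crk F$. A basis element of degree $\gamma-i\le k$ is multiplied by polynomials of degree $u=k-\gamma+i$, which form a space of dimension at most $c^u$. If $F=E$, then $\gamma=i=0$. Otherwise $2i<\gamma$ by~\eqref{eq:SGdegree}, so $i<\gamma-i\le k$. In both cases,
\[
\gamma+u=k+i\le2k-1.
\]
Lemma~\ref{lem:weighted} now gives
\[
c_k(M)\le\sum_{\gamma=0}^{2k-1}w_\gamma\,c^{2k-1-\gamma}
\le c^{2k-1}\Bigl(1+\frac23\sum_{\gamma=3}^{2k-1}3^\gamma\Bigr)
=c^{2k-1}\bigl(3^{2k-1}-8\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Finiteness is immediate from Theorem~\ref{thm:main}, since the coefficients are nonnegative integers. If $c\ge1$ and $|t|\le1/(12c^2)$, then
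\[
|P_M(t)-1|\le\sum_{k=1}^{c}\frac{(3c)^{2k-1}}{(12c^2)^k}<\frac1{3c}\sum_{k\ge1}\Bigl(\frac34\Bigr)^k\le1,
\]
so $P_M(t)\ne0$.

For $c\le1$, Theorem~\ref{thm:main}(i) leaves only $1$ and $1+t$. Let $c=2$, and discard the modular components of $M$. If two components remain, then $P_M(t)=(1+t)^2$. If one remains and $c_2(M)\ne0$, then its rank is at least $5$, and Theorem~\ref{thm:binomial} gives $c_2(M)=1$. The four polynomials are realized by a Boolean matroid, the graphic matroid of $K_4$, the graphic matroid of a $4$-cycle, and the direct sum of two copies of the graphic matroid of $K_4$.
\end{proof}

We close by recording what remains of~\eqref{eq:Maclaurin}.

\begin{remark}
We have not proved that $c_k(M)\le\binom{c(M)}k$ for every matroid, and we know of no counterexample. The inequality $P_M(t)\le(1+t)^{c(M)}$ is preserved by direct sums. So, by Theorem~\ref{thm:binomial}, the question concerns only connected matroids of rank $r<2c(M)$ and degrees $k\ge r-c(M)$.

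The exponent $k$ cannot be lowered even for connected matroids of large rank. Deleting the points of an $m$-dimensional linear subspace from a binary projective geometry of rank greater than $2m$ gives a matroid whose coefficients $c_k$ are the Gaussian binomial coefficients $\genfrac{[}{]}{0pt}{}{m}{k}_2$~\cite{ChengLiu}. For fixed $k$, these have the order of $c_1^k$ as $m\to\infty$. Thus the best exponent in Theorem~\ref{thm:main}(ii) lies between $k$ and $2k-1$.
\end{remark}

\end{document}
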